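\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\title{Lagrangian Reflections and the Reconstruction of Gaussian and
Non-Gaussian States from Six Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We ask how many marginals of the Wigner distribution, taken along Lagrangian
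planes fixed in advance, are needed to reconstruct a state of $n$ modes. For
Gaussian states we characterize all the families of planes that suffice. In
particular, three planes determine the pure Gaussian states exactly when their
Maslov index is maximal. We then treat all states of the form polynomial times
Gaussian, with unknown Gaussian and unbounded degree. Almost every family of
$N(n)$ planes determines each of these states among all pure states, where
$N(1)=4$, $N(2)=N(3)=5$, and $N(n)=6$ for $n\geq4$. With fewer planes,
uniqueness fails on an open set of families.
\end{abstract}

\textbf{MSC classification 2020}: 81S30, 81P18, 53D12, 22C05, 42B10

\section{Introduction}

A homodyne measurement on $n$ modes yields the joint distribution of $n$
commuting linear combinations of positions and momenta. In phase space terms it
yields the marginal of the Wigner distribution along a Lagrangian plane. The
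marginals along all planes determine the state. The generalized Pauli problem
asks what can be recovered from a few of them, the planes being chosen before
the state is known.

De Gosson \cite[\S 3.3]{dG} states that a pure Gaussian state is determined by
its marginals along two transverse planes, and asks \cite[\S 5]{dG} for an
extension of his approach to non-Gaussian states. The two-plane statement holds
only up to Pauli partners: the functions $e^{-(1\pm i)|x|^{2}/2}$ have the same
position and momentum densities. This ambiguity is noted in \cite[\S 3.1]{dG}
and again in \cite{dG2}, where it is removed by means of a plane that depends on
the unknown state. For arbitrary Gaussian states, Roh \textit{et al}.\ \cite{Roh}
use $\lfloor\log_{2}n\rfloor+3$ fixed joint homodyne settings.

Beyond Gaussians, the known results mostly concern $n=1$. Jaming \cite{Jaming}
showed that suitably chosen angles distinguish finite Hermite expansions from
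one another; there the Gaussian factor is known. Carmeli \textit{et al}.\
\cite{CHST} proved that three quadratures never determine all pure states, and
Fang and Hou \cite{FH} recently proved that no finite number does. For mixed
states see Kiukas and Schultz \cite{KS}. Some restriction on the state is
therefore unavoidable. We consider the states
\begin{equation}
\psi(x)=P(x)\gamma(x),\qquad P\text{ a polynomial},\quad
\gamma\text{ a pure Gaussian state}.\label{stellar}
\end{equation}
These are the pure states of \emph{finite stellar rank} \cite{CMG,CM}. They are
dense in $L^{2}(\R^{n})$ and include every state obtained from a pure Gaussian
by finitely many photon additions and subtractions. Put
\begin{equation}
N(1)=4,\qquad N(2)=N(3)=5,\qquad N(n)=6\quad(n\geq4).\label{N}
\end{equation}

We prove the following.

\begin{itemize}
\item Theorems \ref{ThmGauss} and \ref{ThmMaslov} describe all the families of
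planes that determine Gaussian states, pure or mixed. Three planes of maximal
Maslov index determine each pure Gaussian among all density operators. For mixed
Gaussian states and $n\geq2$ the least number of planes is four.

\item Theorem \ref{ThmMain}, the main result, says that almost every family of
$N(n)$ planes determines every state (\ref{stellar}) among all pure states. The
same family serves for all $\gamma$ and all degrees, and the competing state is
an arbitrary element of $L^{2}(\R^{n})$. Corollary \ref{CorExplicit} gives
explicit families.

\item Theorem \ref{ThmSharp} shows that (\ref{N}) is optimal: with fewer planes
the conclusion fails on a non-empty open set of families.
\end{itemize}

We know of no earlier uniqueness theorem for the class (\ref{stellar}) in which
the number of marginals is independent of both $n$ and the degree. Several
ingredients have one-mode precedents. Hadamard factorization, the comparison of
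leading coefficients and the composition of two reflections are used in
\cite{Jaming}, and Hermite counterexamples for rational angles in \cite{CHST}.
The use of a quadratic Hamiltonian to recognize its ground state is familiar
from the certification of Gaussian states \cite{Aolita}. The new step is to
reduce the problem to the rational invariants of a compact group generated by
Lagrangian reflections, and to control that group for all $\gamma$ at once.

\paragraph{Notation and terminology}

We take $\hbar=1$, write $z=(x,p)$, and set
$\omega(z,z')=p\cdot x'-x\cdot p'$. The symplectic group is $\Sp(n)$, and
$\widehat{S}$ is a metaplectic operator covering $S\in\Sp(n)$; see
\cite{Birk,Folland} for the standard facts. The Lagrangian Grassmannian
$\Lag(n)$ is a connected manifold of dimension $n(n+1)/2$, and ``almost every''
refers to its smooth measure class. We put $\ell_{X}=\{p=0\}$,
$\ell_{P}=\{x=0\}$, and $\ell_{A}=\{p=Ax\}$ for a real symmetric matrix $A$.

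We identify $\R^{2n}$ with $\C^{n}$ by $w=p+ix$. Then
$\omega(w,w')=\operatorname{Im}(w^{\ast}w')$, $\ell_{P}=\R^{n}$,
$U(n)=\Sp(n)\cap O(2n)$, and every plane is $U\R^{n}$ for some $U\in U(n)$. For
an entire function $F$ we write $F^{\sharp}(\zeta)=\overline{F(\bar{\zeta})}$.
The standard Gaussian is $\phi_{0}(x)=\pi^{-n/4}e^{-|x|^{2}/2}$. Wave functions
that are proportional define the same state.

\section{Marginals of Gaussian States}

\subsection{Lagrangian marginals}

Let $\widehat{T}(z)=e^{i\omega(z,\widehat{z})}$ be the displacement operators.
The characteristic function of a density operator $\widehat{\rho}$ is
$\chi(z)=\Tr(\widehat{\rho}\,\widehat{T}(z))$. For $\ell\in\Lag(n)$ the
observables $\omega(z,\widehat{z})$, $z\in\ell$, commute. Their joint law is the
\emph{marginal along} $\ell$, and its Fourier transform is $\chi|_{\ell}$. For a
pure state $\psi$ and $\ell=S\ell_{P}$ the marginal is given by the density
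$|\widehat{S}^{-1}\psi|^{2}$, that is, by the integrals of the Wigner function
over the translates of $\ell$, as in \cite{dG}.

Equality of the marginals of two states is preserved if both are displaced. It
is also preserved if $\widehat{S}$ is applied to both states and $S$ to the
planes. We use these reductions freely.

A non-empty family $\cL\subset\Lag(n)$ \emph{determines} a state \emph{among} a
class of states if no other member of that class has the same marginals along
all $\ell\in\cL$.

\subsection{Families that determine Gaussians}

A Gaussian state has $\chi=e^{im-q/2}$, where $m$ is a real linear form and the
quadratic form $q(z)$ is the variance of $\omega(z,\widehat{z})$. Its marginal
along $\ell$ is equivalent to the pair $(m|_{\ell},q|_{\ell})$. The state is
pure if and only if $q(z)=\frac{1}{2}|Sz|^{2}$ for some $S\in\Sp(n)$, and every
form $q\geq\frac{1}{2}|z|^{2}$ belongs to some Gaussian state.

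Let $\cQ(\cL)$ be the space of real quadratic forms that vanish on every
$\ell\in\cL$. Each quadratic form is $h_{Y}(z)=\omega(Yz,z)$ for a unique
$Y\in\mathfrak{sp}(n)$, and $h_{Y}$ vanishes on $\ell$ if and only if
$Y\ell\subset\ell$. Thus $\cQ(\cL)$ is the Lie algebra of the common stabilizer
of the planes. We call a non-zero form \emph{hyperbolic} if it equals
$\sum_{j}\mu_{j}x_{j}p_{j}$ in some symplectic coordinates. For instance
$\omega(e,z)\omega(f,z)$ is hyperbolic when $\omega(e,f)=1$.

\begin{theorem}
\label{ThmGauss}(i) $\cL$ determines all Gaussian states among Gaussian states
if and only if $\cQ(\cL)=0$. (ii) $\cL$ determines all pure Gaussian states
among pure Gaussian states if and only if $\cQ(\cL)$ contains no hyperbolic form.
\end{theorem}

\begin{proof}
(i) If two Gaussian states have the same marginals, then $q-q'$ and $(m-m')^{2}$
belong to $\cQ(\cL)$. Conversely, if $0\neq h\in\cQ(\cL)$, the centered states
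with forms $|z|^{2}$ and $|z|^{2}+\varepsilon h$, $\varepsilon$ small, have the
same marginals.

(ii) Let two distinct pure Gaussian states have the same marginals. If
$m\neq m'$, write $m-m'=\omega(e,\cdot)$ and choose $f$ with $\omega(e,f)=1$.
Then $\omega(e,z)\omega(f,z)$ lies in $\cQ(\cL)$. Otherwise $q\neq q'$. We may
assume $2q=|z|^{2}$. A positive symplectic matrix is diagonalized by an element
of $U(n)$, so we may also assume
$2q'=\sum_{j}(\lambda_{j}x_{j}^{2}+\lambda_{j}^{-1}p_{j}^{2})$. In
\[
2(q'-q)=\sum\nolimits_{j}\big((\lambda_{j}-1)x_{j}^{2}
+(\lambda_{j}^{-1}-1)p_{j}^{2}\big)
\]
each summand is either zero or a product of two independent real linear forms
in $(x_{j},p_{j})$. Hence $q'-q\in\cQ(\cL)$ is hyperbolic.

Conversely, let $h=\sum_{j}\mu_{j}x_{j}p_{j}\in\cQ(\cL)$ be non-zero. The forms
\[
q_{\pm}=\tfrac{1}{2}\sum\nolimits_{j}\sqrt{1+\mu_{j}^{2}}\,(x_{j}^{2}+p_{j}^{2})\pm h
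\]
belong to pure states, because the $2\times2$ blocks of $2q_{\pm}$ are positive
with determinant one. They agree on all the planes.
\end{proof}

\subsection{Three planes and the Maslov index}

Three pairwise transverse planes can be brought by $\Sp(n)$ to the form
$(\ell_{X},\ell_{P},\ell_{A})$ with $A$ diagonal and $A_{jj}=\pm1$. Up to a sign
convention, the signature of $A$ is the Maslov index of the triple \cite{LV}. We
call a triple \emph{maximal} if it is pairwise transverse and has index $\pm n$.
The map $(x,p)\mapsto(p,-x)$ exchanges $\ell_{X}$ with $\ell_{P}$ and sends
$\ell_{-I}$ to $\ell_{I}$. So every maximal triple is, as a set, a symplectic
image of $\{\ell_{X},\ell_{P},\ell_{I}\}$.

\begin{theorem}
\label{ThmMaslov}For three planes $\ell_{1},\ell_{2},\ell_{3}$ the following are
equivalent: (a) they determine all pure Gaussian states among pure Gaussian
states; (b) they determine all pure Gaussian states among all density operators;
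(c) they form a maximal triple.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a), and suppose that
$0\neq e\in\ell_{1}\cap\ell_{2}$. Choose $f$ with $\omega(e,f)=1$, taking
$f\in\ell_{3}$ if $e\notin\ell_{3}$. The hyperbolic form
$\omega(e,z)\omega(f,z)$ vanishes on the three planes, contradicting Theorem
\ref{ThmGauss}. So the planes are pairwise transverse, and we put them in normal
form. If, say, $A_{11}=1$ and $A_{22}=-1$, then $x_{1}p_{2}+x_{2}p_{1}$ vanishes
on all three. This form is hyperbolic, as one sees by rotating $(x_{1},x_{2})$
and $(p_{1},p_{2})$ through $\pi/4$. This proves (c).

Assume (c). We may take the planes to be $\ell_{P},\ell_{X},\ell_{I}$, so that
the marginals are the laws of $\widehat{x}$, $\widehat{p}$ and
$\widehat{x}-\widehat{p}$. After a displacement the Gaussian is
$\gamma=ce^{iZx\cdot x/2}$, with $Z=Z_{1}+iZ_{2}$ symmetric. Let
$\widehat{\rho}=\sum_{k}\lambda_{k}|\psi_{k}\rangle\langle\psi_{k}|$,
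$\lambda_{k}>0$, have the same marginals as $\gamma$. Its second moments are
finite, so each $\psi_{k}$ lies in the domains of $\widehat{x}$ and
$\widehat{p}$. Since $Z_{1}$ is symmetric, the commutation relations give
\begin{align*}
\sum\nolimits_{k}\lambda_{k}\|(\widehat{p}-Z\widehat{x})\psi_{k}\|^{2}
={}&\langle|\widehat{p}|^{2}-Z_{1}\widehat{p}\cdot\widehat{p}\rangle
+\langle|Z\widehat{x}|^{2}-Z_{1}\widehat{x}\cdot\widehat{x}\rangle\\
&+\langle Z_{1}(\widehat{x}-\widehat{p})\cdot(\widehat{x}-\widehat{p})\rangle
-\Tr Z_{2},
\end{align*}
where the brackets are expectations in $\widehat{\rho}$. The right-hand side
depends only on the three marginals, and it vanishes for $\gamma$. Hence
$(\widehat{p}-Z\widehat{x})\psi_{k}=0$, and every $\psi_{k}$ is a multiple of
$\gamma$.
\end{proof}

\begin{example}
Transversality alone is not enough. The two-mode Gaussians
$e^{-|x|^{2}/2\pm ix_{1}x_{2}}$ have the same marginals along $\ell_{X}$,
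$\ell_{P}$ and $\ell_{\diag(1,-1)}$, a triple of index zero.
\end{example}

\begin{corollary}
The least number of planes that determine all pure Gaussian states is three.
The least number that determine all Gaussian states among Gaussian states is
three for $n=1$ and four for $n\geq2$.
\end{corollary}

\begin{proof}
Two planes form a non-maximal triple $(\ell,\ell,\ell')$, which gives the first
claim. For three planes we have
$\dim\cQ(\cL)\geq n(2n+1)-\frac{3}{2}n(n+1)=\frac{1}{2}n(n-1)$. A form vanishing
on $\ell_{X},\ell_{P},\ell_{I}$ is $Bx\cdot p$ with $B^{T}=-B$, so it is zero if
$n=1$. Let $D$ be diagonal with distinct entries. If the form also vanishes on
$\ell_{D}$, then $DB=BD$, so $B$ is diagonal and hence zero.
\end{proof}

These four planes are products of lines in the individual modes. They are thus
joint homodyne settings of the kind used in \cite{Roh}.

\section{Pauli's Problem for States of Finite Stellar Rank}

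For a pure Gaussian $\gamma$ let $\cP(\gamma)$ be the space of all $P\gamma$,
$P$ a polynomial. It is also the space obtained by applying to $\gamma$ all
polynomials in $\widehat{x}$ and $\widehat{p}$. Consequently
$\widehat{S}\cP(\gamma)=\cP(\widehat{S}\gamma)$, and the same holds for
displacements.

\subsection{The Gaussian factor}

\begin{lemma}
\label{LemGauss}Suppose that $\cL$ contains two transverse planes and that
$\cQ(\cL)$ contains no hyperbolic form. If a pure state $\phi\in L^{2}(\R^{n})$
has the same marginals along $\cL$ as a state $\psi\in\cP(\gamma)$, then
$\phi\in\cP(\gamma)$.
\end{lemma}

\begin{proof}
We may assume that $\ell_{X},\ell_{P}\in\cL$. Write $\psi=P\gamma$. The Fourier
transforms satisfy $|\widehat{\phi}(p)|=|\widehat{\psi}(p)|\leq Ce^{-a|p|^{2}}$
for some $a>0$. So $\phi$ extends to an entire function with
$|\phi(\zeta)|\leq C'e^{|\zeta|^{2}/4a}$. The equality $|\phi|=|\psi|$ on
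$\R^{n}$ extends to
\[
\phi\phi^{\sharp}=PP^{\sharp}\gamma\gamma^{\sharp}\quad\text{on }\C^{n}.
\]
The zero divisor of $\phi$ is therefore dominated by that of the polynomial
$PP^{\sharp}$. The zero set of an irreducible polynomial is irreducible as an
analytic set, its regular part being connected \cite{Shaf}. Hence
$\phi=P_{1}e^{F}$, with $P_{1}$ a polynomial and $F$ entire. By Hadamard's
theorem, $F$ has degree at most two on each complex line through a fixed point
where $P_{1}\neq0$. So $F$ is a polynomial of degree at most two.

The exponential of a non-constant polynomial is not a rational function. The
equality $|P_{1}e^{F}|=|P\gamma|$ thus forces $|e^{F}|=c|\gamma|$. In particular
$\phi\in\cP(\gamma_{1})$ for a pure Gaussian $\gamma_{1}$. For any
$\ell=S\ell_{P}\in\cL$, apply this last argument to
$\widehat{S}^{-1}\phi\in\cP(\widehat{S}^{-1}\gamma_{1})$ and
$\widehat{S}^{-1}\psi\in\cP(\widehat{S}^{-1}\gamma)$. It shows that the
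normalized states $\gamma_{1}$ and $\gamma$ have the same marginal along $\ell$.
By Theorem \ref{ThmGauss} they coincide.
\end{proof}

\subsection{The polynomial factor}

We say that a rational function $r=u/v$ on $\C^{n}$ is \emph{real on} $\ell$ if
$u\bar{v}$ is real on $\ell$. This does not depend on the representation of $r$,
because a non-zero polynomial on $\C^{n}$ cannot vanish on an open subset of
$\ell$.

\begin{proposition}
\label{PropCrit}Let $\gamma=\widehat{T}(z_{0})\widehat{S}\phi_{0}$. There are
two distinct states in $\cP(\gamma)$ with the same marginals along $\cL$ if and
only if some non-constant rational function is real on all the planes
$S^{-1}\ell$, $\ell\in\cL$.
\end{proposition}

\begin{proof}
We may assume that $S=I$ and $z_{0}=0$. Put
$a^{\dagger}=(\widehat{x}-i\widehat{p})/\sqrt{2}$. Each element of
$\cP(\phi_{0})$ is $\psi_{f}=f(a^{\dagger})\phi_{0}$ for a unique polynomial
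$f$. The formula for Hermite polynomials reads
\[
\psi_{f}(x)=(\cH f)(\sqrt{2}x)\,\phi_{0}(x),\qquad\cH=e^{-\Delta/2}.
\]
The operator $\cH$ preserves both the leading homogeneous part $f_{\ast}$ of $f$
and the reality of coefficients. Since
$\widehat{p}+i\widehat{x}=i\sqrt{2}a^{\dagger}$, we have
$\widehat{U}^{-1}a^{\dagger}\widehat{U}=Ua^{\dagger}$ for $U\in U(n)$. So
$\widehat{U}^{-1}\psi_{f}=\psi_{f\circ U}$, up to a phase independent of $f$.
Set $u=f+g$ and $v=i(f-g)$. It follows that $\psi_{f}$ and $\psi_{g}$ have the
same marginal along $\ell=U\R^{n}$ if and only if
\begin{equation}
\cH(u\circ U)\,\overline{\cH(v\circ U)}\ \text{ is real on }\R^{n}.\label{real}
\end{equation}
The two states are distinct if and only if $u$ and $v$ are linearly independent.

Suppose that (\ref{real}) holds for all the planes, with $u,v$ independent.
Taking leading parts, we find that $u_{\ast}/v_{\ast}$ is real on all the
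planes. If it is not constant we are done. If it is a constant $c$, then $c$ is
real, and (\ref{real}) remains true with $u-cv\neq0$ in place of $u$. Now
$\deg(u-cv)<\deg v$, so $(u-cv)_{\ast}/v_{\ast}$ is the required function.

Conversely, let $u/v$ be non-constant and real on all the planes, with $u,v$
coprime. For $\ell=U\R^{n}\in\cL$ put $u_{1}=u\circ U$ and $v_{1}=v\circ U$.
Then $u_{1}v_{1}^{\sharp}=u_{1}^{\sharp}v_{1}$. Unique factorization gives
$u_{1}^{\sharp}=\lambda^{2}u_{1}$ and $v_{1}^{\sharp}=\lambda^{2}v_{1}$ with
$|\lambda|=1$. Thus $\lambda u_{1}$ and $\lambda v_{1}$ have real coefficients,
and (\ref{real}) holds. The states $\psi_{u\pm iv}$ are distinct and have the
same marginals.
\end{proof}

Under the hypotheses of Lemma \ref{LemGauss} we thus have an exact criterion.
The family $\cL$ determines all states (\ref{stellar}) among pure states if and
only if there is no $S\in\Sp(n)$ for which a non-constant rational function is
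real on all the planes of $S^{-1}\cL$.

\subsection{Lagrangian reflections}

For $\ell=U\R^{n}$ let $\sigma_{\ell}(w)=UU^{T}\bar{w}$. This is the orthogonal
reflection that fixes $\ell$ and acts as $-1$ on $i\ell$. It is antiunitary, and
so lies in the compact group $\widetilde{U}=U(n)\cup U(n)\sigma_{\ell_{P}}$. Let
$G(\cL)$ be the closed subgroup generated by the $\sigma_{\ell}$, $\ell\in\cL$,
and put
\[
K(\cL)=G(\cL)\cap U(n).
\]
This is the closure of the group generated by the products
$\sigma_{\ell}\sigma_{\ell'}$.

Call a closed subgroup of $U(n)$ \emph{thin} if it leaves some non-constant
rational function on $\C^{n}$ invariant. If $r$ is real on $\ell$, then
$\overline{r(\sigma_{\ell}w)}=r(w)$, since both sides are rational and agree on
$\ell$. Hence:
\begin{equation}
\text{\textit{if a non-constant $r$ is real on all $\ell\in\cL$, then $K(\cL)$
is thin.}}\label{thin}
\end{equation}

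\begin{example}
Let $n=1$. The thin subgroups of $U(1)$ are the finite ones, and $K(\cL)$ is
finite only if the angles between the lines are rational multiples of $\pi$. The
cross-ratio of four such lines is algebraic, and cross-ratios are invariant
under $\Sp(1)$. So four lines with transcendental cross-ratio determine all
states (\ref{stellar}) among pure states.
\end{example}

\section{The Number of Marginals}

\subsection{A dimension bound for thin groups}

We write $K^{0}$ for the identity component of $K$ and $\mathfrak{k}$ for its
Lie algebra. The facts (A1)--(A4) used below are stated in Appendix A.

\begin{lemma}
\label{LemDim}Let $K\subset U(n)$ be thin and irreducible on $\C^{n}$, with
dimension $k$ and rank $\varrho$. Then
\[
\varrho\leq n-1,\qquad k\leq\tfrac{1}{2}n(n-1)+1.
\]
If $n\leq3$, then either $k=\varrho$, or $n=3$ and $(k,\varrho)=(3,1)$.
\end{lemma}

\begin{proof}
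A rational function invariant under $K^{0}$ is invariant under its
complexification, which therefore has no open orbit in $\C^{n}$. In particular
$K^{0}$ contains no maximal torus of $U(n)$, so $\varrho\leq n-1$.

By (A2), $\C^{n}$ is the sum of $s$ isotypic components for $K^{0}$, each made
of $t$ copies of an irreducible module of dimension $m$. Thus $n=stm$, and
$K^{0}$ embeds in $U(m)^{s}$. There are three cases.

\emph{Case $st^{2}\geq3$.} Here
$k\leq sm^{2}\leq n^{2}/3\leq\frac{1}{2}n(n-1)+1$.

\emph{Case $s=2$, $t=1$.} If $m=1$, then $k=\varrho\leq1$. Let $m\geq2$. The
group $SL(m,\C)^{2}$ has an open orbit, so one of the two copies of
$\mathfrak{su}(m)$ meets $\mathfrak{k}$ in a subalgebra $\mathfrak{h}$ of
codimension $c\geq1$. The algebra $\mathfrak{h}$ acts by skew-symmetric maps on
its orthogonal complement in $\mathfrak{su}(m)$. The kernel of this action is a
proper ideal of $\mathfrak{su}(m)$, hence zero. So
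$m^{2}-1\leq c+\frac{1}{2}c(c-1)$, which forces $c\geq m$. It follows that
$k\leq2m^{2}-m=\frac{1}{2}n(n-1)$.

\emph{Case $s=t=1$.} By Schur's lemma the center of $\mathfrak{k}$ consists of
scalars. It suffices to show that the semisimple part $\mathfrak{s}$ has
dimension at most $\frac{1}{2}n(n-1)$. We may assume $\mathfrak{s}\neq0$. If
$\mathfrak{s}$ is not simple, the representation is a tensor product, with
$n=ab$ and $a,b\geq2$. Then
\[
\dim\mathfrak{s}\leq a^{2}+b^{2}-2\leq\tfrac{1}{4}n^{2}+2\leq\tfrac{1}{2}n(n-1),
\]
since $n\geq4$. If $\mathfrak{s}$ is simple, the bound follows from (A3), because
the exceptions listed there have open orbits.

Finally let $n\leq3$, and suppose that $K^{0}$ is not a torus. Then $m=n\geq2$.
Since $\mathfrak{s}=\mathfrak{su}(n)$ is excluded, we have $n=3$ and
$\mathfrak{s}=\mathfrak{so}(3)$. The center of $\mathfrak{k}$ is zero, because
$\C^{\ast}\cdot SO(3,\C)$ has the open orbit $\{w\cdot w\neq0\}$.
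\end{proof}

\subsection{Reconstruction from $N(n)$ marginals}

\begin{theorem}
\label{ThmMain}Let $N=N(n)$ be given by (\ref{N}). Almost every
$\cL=(\ell_{1},\ldots,\ell_{N})\in\Lag(n)^{N}$ determines every pure state of
finite stellar rank among all pure states.
\end{theorem}

\begin{proof}
\emph{Step 1: general position.} Let $\mathcal{G}$ be the set of families such
that $\ell_{1}\cap\ell_{2}=0$ and the only real linear maps of $\R^{2n}$
preserving all the $\ell_{j}$ are the scalars. It is $\Sp(n)$-invariant. Both
conditions say that a linear system, depending analytically on $\cL$, has the
largest possible rank. So $\mathcal{G}$ has full measure once it is non-empty.

A map preserving $\ell_{X},\ell_{P},\ell_{I}$ is of the form $\diag(B,B)$, which
settles the case $n=1$. For $n\geq2$ add $\ell_{D}$ and $\ell_{E}$, where $D$ is
diagonal with distinct entries and all the entries of $E$ are $1$. Then $B$
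commutes with $D$ and $E$, so it is scalar. Thus $\mathcal{G}\neq\emptyset$.

For $\cL\in\mathcal{G}$ we have $\cQ(\cL)=0$. By Lemma \ref{LemGauss},
Proposition \ref{PropCrit} and (\ref{thin}), it suffices to prove that
\[
\mathcal{B}=\{\cL\in\mathcal{G}:K(S^{-1}\cL)\text{ is thin for some }S\in\Sp(n)\}
\]
has measure zero.

\emph{Step 2: $K(\cL)$ is irreducible for $\cL\in\mathcal{G}$.} Let
$\mathcal{C}$ be the algebra of complex matrices commuting with $K(\cL)$. Since
$\sigma_{\ell_{1}}$ normalizes $K(\cL)$, conjugation by $\sigma_{\ell_{1}}$ is
an antilinear involution of $\mathcal{C}$. Its fixed elements span $\mathcal{C}$
over $\C$. A fixed element commutes with $\sigma_{\ell_{1}}$ and with each
$\sigma_{\ell_{1}}\sigma_{\ell_{j}}$, hence with each $\sigma_{\ell_{j}}$. It
therefore preserves each $\ell_{j}$, and is scalar. So $\mathcal{C}=\C$, and the
unitary group $K(\cL)$ is irreducible.

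\emph{Step 3: a countable covering of $\mathcal{B}$.} By (A1) there is a
countable list of closed subgroups of $\widetilde{U}$ that contains a
$U(n)$-conjugate of every closed subgroup. Let $\cL\in\mathcal{B}$. After
multiplying $S$ on the right by a unitary matrix, we may assume that
$G=G(S^{-1}\cL)$ is on the list. The group $K=G\cap U(n)$ is thin. It is
irreducible by Step 2, since $S^{-1}\cL\in\mathcal{G}$.

Fix such a $G$. By (A1) applied to its subgroups of order two, the planes $\ell$
with $\sigma_{\ell}\in G$ form countably many $K^{0}$-orbits. So $\mathcal{B}$
is covered by the images of countably many smooth maps
\begin{gather*}
\Phi:\Sp(n)\times\mathcal{O}_{1}\times\cdots\times\mathcal{O}_{N}
\longrightarrow\Lag(n)^{N},\\
\Phi(S,\ell_{1}',\ldots,\ell_{N}')=(S\ell_{1}',\ldots,S\ell_{N}'),
\end{gather*}
where the $\mathcal{O}_{j}$ are such orbits.

\emph{Step 4: the rank of $\Phi$.} Let $k$ and $\varrho$ be the dimension and
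the rank of $K$. If $\sigma_{\ell}\in G$, conjugation by $\sigma_{\ell}$ is an
involution of $\mathfrak{k}$. Its fixed part is the Lie algebra of the
stabilizer of $\ell$. By (A4), $\dim\mathcal{O}_{j}\leq\frac{1}{2}(k+\varrho)$.
Moreover $\Phi$ is constant on the orbits of the free action
$(S,\ell_{j}')\mapsto(SU^{-1},U\ell_{j}')$, $U\in K^{0}$. Its rank is therefore
everywhere at most
\[
n(2n+1)+\tfrac{1}{2}N(k+\varrho)-k.
\]
By Sard's theorem the image of $\Phi$ has measure zero if this number is less
than $\frac{1}{2}Nn(n+1)$, that is, if
\begin{equation}
(N-2)k+N\varrho<(N-4)n^{2}+(N-2)n.\label{count}
\end{equation}
We check (\ref{count}) using Lemma \ref{LemDim}. For $N=6$ the left-hand side
is at most $2n^{2}+4n-2$, and the right-hand side is $2n^{2}+4n$. For $N=5$ and
$n=2$ the left-hand side is at most $8$, against $10$. For $N=5$ and $n=3$ it is
at most $16$, against $18$. For $N=4$ and $n=1$ it is $0$, against $2$.
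\end{proof}

\subsection{Fewer marginals}

The obstruction comes from the powers of $w\cdot w=w_{1}^{2}+\cdots+w_{n}^{2}$,
which are invariant under the real orthogonal group $O(n)\subset U(n)$.

\begin{theorem}
\label{ThmSharp}For $1\leq M<N(n)$ there is a non-empty open subset of
$\Lag(n)^{M}$ such that, for each family in it, two distinct pure states of
finite stellar rank have the same marginals.
\end{theorem}

\begin{proof}
Since planes may be discarded, it suffices to treat $M=N(n)-1$. We index the
planes by $\mathcal{J}=\{1,2,3,4,5\}$ if $n\geq4$, by
$\mathcal{J}=\{1,2,3,4\}$ if $n=2,3$, and by $\mathcal{J}=\{1,3,4\}$ if $n=1$.

\emph{Step 1: families with Pauli partners.} Let $t$ be an $m$-th root of unity
and put $(\zeta_{1},\ldots,\zeta_{5})=(t,t,1,t^{-1},t^{-1})$. Let $\tau_{j}$ be
real symmetric matrices with $\tau_{j}^{2}=I$. Both $t$ and the $\tau_{j}$ will
be chosen later. Let $\kappa_{j}$ act as $1$ on the $(+1)$-eigenspace of
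$\tau_{j}$ and as $i$ on the $(-1)$-eigenspace. Put
\[
U_{j}=\zeta_{j}^{1/2}\kappa_{j},\qquad\ell_{j}=U_{j}\R^{n}.
\]
For $w=U_{j}y$ with $y\in\R^{n}$ we have $w\cdot w=\zeta_{j}\,\tau_{j}y\cdot y$.
So $(w\cdot w)^{m}$ is real on $R\ell_{j}$ for every $R\in O(n)$. By Proposition
\ref{PropCrit}, every family in the image of
\[
\Psi:\Sp(n)\times O(n)^{\mathcal{J}}\longrightarrow\Lag(n)^{\mathcal{J}},
\qquad\Psi(S,(R_{j}))=(SR_{j}\ell_{j}),
\]
fails to distinguish the two states $\widehat{S}\psi_{1\pm i(w\cdot w)^{m}}$. It
remains to make $\Psi$ a submersion at the identity.

\emph{Step 2: the cokernel of $d\Psi$.} The tangent space to $\Lag(n)$ at $\ell$
is the space of quadratic forms on $\ell$, and $Y\in\mathfrak{sp}(n)$ generates
the tangent vector $h_{Y}|_{\ell}$. Using the coordinate $y$, we represent a
covector at $\ell_{j}$ by a real symmetric matrix $C_{j}$. Every real quadratic
form on $\C^{n}$ is $w^{\ast}Bw+\operatorname{Re}(w^{T}B'w)$, with $B$ Hermitian
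and $B'$ complex symmetric. The pairing of $C_{j}$ with its restriction to
$\ell_{j}$ is
\[
\Tr(BU_{j}C_{j}U_{j}^{\ast})+\operatorname{Re}\Tr(B'U_{j}C_{j}U_{j}^{T}).
\]
The elements $Y\in\mathfrak{so}(n)$ correspond to $B=iY$ and $B'=0$. Hence
$(C_{j})$ annihilates the image of $d\Psi$ if and only if each
$U_{j}C_{j}U_{j}^{\ast}$ is real and
\[
\sum U_{j}C_{j}U_{j}^{\ast}=0,\qquad\sum U_{j}C_{j}U_{j}^{T}=0.
\]
Conjugation by $\kappa_{j}$ multiplies the off-diagonal blocks of $C_{j}$,
relative to the eigenspaces of $\tau_{j}$, by $\pm i$. So the reality condition
says that $C_{j}$ commutes with $\tau_{j}$. In that case
$U_{j}C_{j}U_{j}^{\ast}=C_{j}$ and $U_{j}C_{j}U_{j}^{T}=\zeta_{j}\tau_{j}C_{j}$.

Put $C_{j}=0$ for $j\notin\mathcal{J}$, and let $F=\tau_{1}C_{1}+\tau_{2}C_{2}$
and $F'=\tau_{4}C_{4}+\tau_{5}C_{5}$. The two equations above, together with the
complex conjugate of the second, give
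\begin{equation}
\sum C_{j}=0,\quad F'+t\tau_{3}C_{3}+t^{2}F=0,\quad
F+t\tau_{3}C_{3}+t^{2}F'=0.\label{system}
\end{equation}
This is a linear system for symmetric matrices $C_{j}$ commuting with
$\tau_{j}$, and its coefficients are real polynomials in $t$. Suppose that it has
only the zero solution for $t=0$. Then one of its maximal minors is a non-zero
polynomial, and so is non-zero at some root of unity $t$. For that $t$ the map
$\Psi$ is a submersion at the identity. It thus suffices to choose the
$\tau_{j}$ so that
\begin{equation}
F=F'=0\ \text{ and }\ \sum C_{j}=0\quad\text{imply}\quad
C_{j}=0\ \text{ for all }j.\label{limit}
\end{equation}

\emph{Step 3: the choice of the $\tau_{j}$.} For $n=1$ take all $\tau_{j}=1$;
then (\ref{limit}) is immediate. Let $n\geq2$ and $\nu=\lfloor n/2\rfloor$. Take
an orthonormal basis $e_{1},\ldots,e_{n-\nu},f_{1},\ldots,f_{\nu}$ of $\R^{n}$,
and set $\tau_{3}e_{i}=e_{i}$, $\tau_{3}f_{i}=-f_{i}$. By the \emph{corner} of a
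matrix $C$ we mean the array $(e_{i}\cdot Cf_{l})_{i,l}$. The corner of $C_{3}$
is zero.

Define a second orthonormal basis by $e_{i}'=e_{i}$ and $f_{i}'=f_{i}$ for
$i\leq\nu$, except that for odd $n$ we use
\[
e_{\nu}'=(f_{\nu}+e_{\nu+1})/\sqrt{2},\qquad f_{\nu}'=e_{\nu},\qquad
g=(f_{\nu}-e_{\nu+1})/\sqrt{2}.
\]
Choose distinct $\alpha_{i}\in(0,\pi/2)$. In the basis $(e_{i}',f_{i}')$ of the
$i$-th two-dimensional block, let $\tau_{1}$ and $\tau_{2}$ be
\[
\begin{pmatrix}
\cos\alpha_{i} & \pm\sin\alpha_{i}\\
\pm\sin\alpha_{i} & -\cos\alpha_{i}
\end{pmatrix},
\]
with the upper signs for $\tau_{1}$. For odd $n$ put $\tau_{1}g=g$ and
$\tau_{2}g=-g$.

If $F=0$, the matrix $T=\tau_{1}C_{1}=-\tau_{2}C_{2}$ commutes with $\tau_{1}$
and $\tau_{2}$. The matrix $\tau_{1}\tau_{2}+\tau_{2}\tau_{1}$ equals
$2\cos2\alpha_{i}$ on the $i$-th block and $-2$ on $g$, and these numbers are
distinct. So $T$ preserves the blocks and the line $\R g$. It is scalar on each
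block, where $\tau_{1}$ and $\tau_{2}$ generate all $2\times2$ matrices. Hence
\[
C_{1}+C_{2}=(\tau_{1}-\tau_{2})T
=\sum\nolimits_{i}c_{i}(e_{i}'f_{i}'^{T}+f_{i}'e_{i}'^{T})+c_{0}gg^{T},
\]
where the last term is absent for even $n$, and the $c_{i}$ all vanish only if
$T=0$. For even $n$ the corner of this matrix has the entries $c_{i}$ at the
places $(i,i)$. For odd $n$ it has $c_{i}$ at $(i,i)$ for $i<\nu$,
$c_{\nu}/\sqrt{2}$ at $(\nu,\nu)$, and $-c_{0}/2$ at $(\nu+1,\nu)$. All other
entries are zero. So the corner occupies one prescribed place in each row, and it
vanishes only if $C_{1}=C_{2}=0$.

For $n=2,3$ take any $\tau_{4}$. Then $F'=0$ gives $C_{4}=0$, the corner of
$C_{1}+C_{2}=-C_{3}$ vanishes, and (\ref{limit}) follows. For $n\geq4$ we have
$\nu\geq2$. Define $\tau_{4},\tau_{5}$ in the same way as $\tau_{1},\tau_{2}$,
after permuting $f_{1},\ldots,f_{\nu}$ cyclically. The corners of $C_{1}+C_{2}$
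and $C_{4}+C_{5}$ then occupy disjoint sets of places, and their sum is zero.
So both vanish, and (\ref{limit}) follows again.
\end{proof}

\subsection{Explicit families and typical states}

\begin{corollary}
\label{CorExplicit}Let $A_{1},\ldots,A_{N(n)}$ be real symmetric matrices whose
entries on and above the diagonal are, taken together, algebraically independent
over $\mathbb{Q}$. Then the planes $\ell_{A_{j}}$ determine every pure state of
finite stellar rank among all pure states. One may take as entries the numbers
$e^{\sqrt{2}},e^{\sqrt{3}},e^{\sqrt{5}},\ldots$, with distinct primes under the
roots.
\end{corollary}

\begin{proof}
Let $\mathcal{B}_{d}$ be the set of tuples $(A_{j})$ for which either
$(\ell_{A_{j}})\notin\mathcal{G}$, or there are $S\in\Sp(n)$ and linearly
independent polynomials $u,v$ of degree at most $d$ with $u\bar{v}$ real on all
the $S^{-1}\ell_{A_{j}}$. By the Tarski--Seidenberg theorem \cite{BCR},
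$\mathcal{B}_{d}$ is a finite union of sets defined by equations and strict
inequalities with rational coefficients. By the proof of Theorem \ref{ThmMain}
it has measure zero. So each non-empty one of these sets involves a non-trivial
equation, and our tuple lies in no $\mathcal{B}_{d}$. Lemma \ref{LemGauss} and
Proposition \ref{PropCrit} now give the first claim. The second follows from the
Lindemann--Weierstrass theorem.
\end{proof}

The same criterion shows that the non-uniqueness found in \cite{CHST,FH} is
exceptional in the sense of Baire category.

\begin{corollary}
For any maximal triple, the pure states that it determines among pure states
form a dense $G_{\delta}$ subset of the unit sphere of $L^{2}(\R^{n})$. However,
no triple determines all pure states of finite stellar rank.
\end{corollary}

\begin{proof}
Choose $\theta_{1},\ldots,\theta_{n}\in(0,\pi/2)$ such that
$\theta_{1},\ldots,\theta_{n},\pi$ are linearly independent over $\mathbb{Q}$.
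All maximal triples being equivalent, we may assume that the planes are
$\ell_{X}$, $\ell_{P}$ and $\diag(e^{i\theta_{j}})\R^{n}$; the last one is
$\ell_{A}$ with $A=\diag(\cot\theta_{j})>0$. The group $K(\cL)$ contains
$\diag(e^{2i\theta_{j}})$, hence the whole diagonal torus, so it is not thin. By
Theorems \ref{ThmGauss} and \ref{ThmMaslov}, Lemma \ref{LemGauss} and
Proposition \ref{PropCrit}, all the states in the dense space $\cP(\phi_{0})$
are determined.

The undetermined states form the union of the sets $\mathcal{F}_{m}$, $m\geq1$,
where $\mathcal{F}_{m}$ consists of the unit vectors $\psi$ that share their
marginals with some $\phi$ satisfying $|\langle\phi,\psi\rangle|\leq1-1/m$. Let
$\psi_{k}\in\mathcal{F}_{m}$ converge to $\psi$, with partners $\phi_{k}$. Since
$|\phi_{k}|=|\psi_{k}|$ and $|\widehat{\phi}_{k}|=|\widehat{\psi}_{k}|$, the
$\phi_{k}$ and their Fourier transforms have uniformly small $L^{2}$ tails. A
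subsequence of $(\phi_{k})$ therefore converges in $L^{2}$ \cite{Pego}, and its
limit shows that $\psi\in\mathcal{F}_{m}$. So each $\mathcal{F}_{m}$ is closed,
which proves the first claim.

A triple that is not maximal already fails for Gaussians. A maximal triple is
equivalent to $\{\ell_{X},\ell_{P},\ell_{I}\}$, and $w_{1}^{4}$ is real on these
three planes.
\end{proof}

\section{Discussion and Conclusions}

The two-plane reconstruction of \cite{dG} becomes a uniqueness theorem once a
third plane is added, provided that the Maslov index is maximal. At most three
further planes, with the family in general position, extend uniqueness to all
states of finite stellar rank, however many modes and photons are involved. Each
plane is a single experimental setting, namely a passive interferometer followed
by homodyne detection, with no auxiliary modes.

Three questions remain open. First, $N(n)$ is the least number that works for
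almost every family. For $n\geq2$ a specially chosen family might do with fewer
planes, and we have shown only that it needs at least four. Second, Theorem
\ref{ThmMain} gives uniqueness among pure states, and we have not determined
which non-Gaussian states are also singled out among mixed states. Third, the
results concern exact data. A stability estimate in terms of the degree would
presumably require Diophantine conditions on the planes.

\section*{APPENDIX A. Facts on Compact Groups}

\noindent(A1) A compact Lie group has at most countably many conjugacy classes
of closed subgroups \cite{Palais}.

\medskip\noindent(A2) (Clifford's theorem.) If a compact group acts irreducibly
on $\C^{n}$, it permutes transitively the isotypic components of any closed
normal subgroup. In particular these components have the same multiplicity, and
their irreducible constituents have the same dimension.

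\medskip\noindent(A3) Let a complex simple Lie algebra $\mathfrak{s}$ have a
non-trivial irreducible representation of dimension $n$. Then
$\dim\mathfrak{s}\leq\frac{1}{2}n(n-1)$, except for the standard representations
of $\mathfrak{sl}(n,\C)$ and of the complex symplectic algebra of $\C^{n}$, and
their duals. In the exceptional cases the group is transitive on
$\C^{n}\setminus\{0\}$. The inequality is read off from the following lower
bounds for $n$, which hold once the exceptions are removed (Weyl's dimension
formula; see the tables in \cite{OV}):
\[
\begin{array}{c|cccccc}
\text{type} & A_{1} & A_{2} & A_{r},\,r\geq3 & B_{r},\,r\geq3 & C_{r},\,r\geq2 & D_{r},\,r\geq4\\ \hline
\dim\mathfrak{s} & 3 & 8 & r(r+2) & r(2r+1) & r(2r+1) & r(2r-1)\\
n\geq & 3 & 6 & r(r+1)/2 & 2r+1 & 2r+1 & 2r
\end{array}
\]
For $G_{2},F_{4},E_{6},E_{7},E_{8}$ the dimensions are $14,52,78,133,248$, and
$n$ is at least $7,26,27,56,248$ respectively.

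\medskip\noindent(A4) Let $\mathfrak{k}$ be the Lie algebra of a compact group of
dimension $k$ and rank $\varrho$, and let $\mathfrak{k}_{\pm}$ be the
eigenspaces of an involutive automorphism. Then
$\dim\mathfrak{k}_{-}\leq\frac{1}{2}(k+\varrho)$. Indeed, let $\mathfrak{a}$ be
a maximal abelian subspace of $\mathfrak{k}_{-}$. The maps
$\operatorname{ad}Y$, $Y\in\mathfrak{a}$, are simultaneously diagonalizable over
$\C$, so a generic $Y\in\mathfrak{a}$ has the same centralizer as
$\mathfrak{a}$. The kernel of
$\operatorname{ad}Y:\mathfrak{k}_{-}\rightarrow\mathfrak{k}_{+}$ is then
$\mathfrak{a}$, whence
$\dim\mathfrak{k}_{-}\leq\dim\mathfrak{k}_{+}+\varrho$.

\end{document}
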